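\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\lpop}{\multimap}
\newcommand{\llam}{\lambda^{\circ}}
\newcommand{\bang}{{!}}
\newcommand{\co}{\colon}
\newcommand{\ld}{\mathpunct{.}}
\newcommand{\Prod}{{\textstyle\prod}}
\newcommand{\id}{\mathit{id}}
\newcommand{\eq}{\mathit{eq}}
\newcommand{\inn}{\mathit{in}}
\newcommand{\out}{\mathit{out}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\graph}[1]{\langle #1\rangle}
\newcommand{\letexp}[3]{\text{let }#1\text{ be }#2\text{ in }#3}
\newcommand{\pilly}{\mathrm{PILL}_Y}

\begin{document}

\title[A direct encoding of recursive types]{A Direct Encoding of
Recursive Types\\ in Linear Abadi \& Plotkin Logic}
\author{Claude}
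\date{Autonomous unpublished manuscript}
\keywords{parametric polymorphism, recursive types, dialgebras}

\begin{abstract}
We give a short proof of the theorem of Plotkin and of Birkedal,
M{\o}gelberg and Petersen that parametricity solves recursive type
equations in polymorphic linear lambda calculus with fixed points. The
equations may have mixed variance and parameters. The solutions are
initial dialgebras, and they satisfy induction for admissible relations
and coinduction for arbitrary ones. We obtain the initial dialgebra in
one step, by quantifying over dialgebras, and identify its two carriers
by one use of the fixed point combinator. Inductive types, coinductive
types and algebraic compactness, on which the earlier proof is built,
are not used and follow as special cases.
\end{abstract}

\maketitle

\section*{Introduction}

Under Reynolds' principle of relational parametricity~\cite{Rey}, the
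polymorphic encodings of data types have their expected universal
properties. In particular, a type expression in which a variable occurs
only positively has an initial algebra and a final
coalgebra~\cite{Wad,PA,Has}. In 1993 Plotkin~\cite{Plo} observed that
positivity can be dropped if the calculus is linear and has a fixed
point combinator. Birkedal, M{\o}gelberg and Petersen~\cite{BMP} made
this precise for a calculus $\pilly$ and a logic called Linear Abadi \&
Plotkin Logic (LAPL). They proved that recursive type equations, also
with parameters, have solutions which are initial dialgebras and which
obey a mixed induction/coinduction principle like that of
Pitts~\cite{Pit}. Models of the logic are studied in~\cite{BMPmodels}.

The proof in~\cite{BMP} follows Freyd's reduction of recursive types to
inductive ones~\cite{Fr1,Fr2,Fr3}. It first verifies encodings of
initial algebras and of final coalgebras, and determines how initial
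algebras depend on a parameter. For $\sigma(\xi,\eta)$ negative in $\xi$
and positive in $\eta$, it then shows that the nested types
\[
 \tau'=\nu\xi\ld\sigma(\mu\eta\ld\sigma(\xi,\eta),\xi),
 \qquad \tau=\mu\eta\ld\sigma(\tau',\eta)
\]
carry an initial dialgebra. Next comes algebraic compactness, the
coincidence of initial algebras with final coalgebras. This is used in a
second nested argument, showing that the dialgebra remains initial when
its carriers are exchanged. A final uniqueness argument shows that the
comparison between the two initial dialgebras has equal components.

In this paper we show that the reduction can be omitted. The solution is
\[
 P=\Prod\xi\ld\Prod\eta\ld
 (\xi\lpop\sigma(\eta,\xi))\to(\sigma(\xi,\eta)\lpop\eta)\to\eta ,
\]
the product of the positive carriers $\eta$ of all dialgebras. Let $N$
be the corresponding sum of the negative carriers $\xi$. The proof has
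two steps.
\begin{enumerate}
\item By parametricity the projections of $P$ and the injections of $N$
  are natural. This makes $(N,P)$ an initial dialgebra, with structure
  maps $\out$ and $\inn$.
\item Let $h\co N\lpop P$ be any solution of
  $h=\inn\circ\sigma(h,h)\circ\out$. Then $(h,h)$ is a morphism
  \emph{into} the initial dialgebra, so it has a section. The two
  components of dialgebra morphisms compose in opposite orders. Hence
  the section consists of a right inverse and a left inverse of $h$.
\end{enumerate}
Thus one universal property has to be verified, where the earlier proof
verifies four and proves compactness besides. Parameters are handled by
the same argument.

The ingredients have the following origins. Dialgebras, and the view of
them as algebras in $\mathbf{C}\op\times\mathbf{C}$, come from Freyd's
work, and the symmetry of that category is used systematically by
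Fiore~\cite{Fio}. Step~(1) carries out in $\mathbf{C}\op\times\mathbf{C}$
the classical construction of an initial algebra as the product of all
algebras~\cite{RP,Wad,PA,Has}. (A recent linear version of that
construction, for inductive types and with equalizers in place of
parametricity, is in~\cite{SW}.) The equation in step~(2) is a
mixed-variance form of the one by which compactness is proved
in~\cite{BMP}. The preliminary lemmas, and the passage from initiality
to the reasoning principle, follow~\cite{BMP} and are proved again here.
What we believe to be new is the direct route (1)--(2) to the theorem.
For the contents of Plotkin's unpublished notes we rely on the account
in~\cite{BMP}.

\subsection*{Outline}
Section~\ref{sec:logic} recalls the rules of LAPL that we use. No result
derived in the logic is assumed. Section~\ref{sec:enc} constructs the
recursive types (Theorem~\ref{thm:main}) and proves their reasoning
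principle (Theorem~\ref{thm:ind}), with parameters throughout.

\section{The calculus and the logic}\label{sec:logic}

This section fixes notation, which is mostly that of~\cite{BMP}, and
proves two routine lemmas.

\subsection{$\pilly$}
Types are built from variables and any given type constants by $I$,
$\otimes$, $\lpop$, $\bang$ and $\Prod$. Terms have intuitionistic and
linear variables, and $\llam$ denotes linear abstraction. One puts
$A\to B=\bang A\lpop B$ and
$\lambda a\ld t=\llam z\ld\letexp{\bang a}{z}{t}$, so that
$(\lambda a\ld t)\,\bang s=t[s/a]$. There is a constant
$Y\co\Prod\gamma\ld(\gamma\to\gamma)\to\gamma$. The equations of the
calculus are the $\beta$- and $\eta$-laws, the commuting conversions
that move a let-expression through a linear context, and
\[
 Y\,A\,\bang f=f\,\bang(Y\,A\,\bang f).
\]
A \emph{map} is a term of a type $A\lpop B$ with no free linear
variables.

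\subsection{Relations and parametricity}
LAPL is a predicate logic over the terms without free linear variables.
Its equality, written $=$ here, includes the equations above and is
substitutive. It quantifies over terms, types, relations and
\emph{admissible} relations. The equality relations $\eq_A$ and the
total relations are admissible. Admissibility is preserved by provable
equivalence $\equiv$, by the converse $R\op$, by universal
quantification, by prefixing a hypothesis that does not mention the
related elements, and by passing from $R$ to $(a,b)\ld R(f\,a,g\,b)$ for
maps $f,g$. In particular the graph $\graph f=(a,b)\ld f\,a=b$ of a map
is admissible.

We also write $(a,b)\co R$ for $R(a,b)$. The type constructors act on
relations as follows, where $S$ ranges over the admissible relations
between arbitrary types $C,C'$.
\begin{itemize}
\item $(f,g)\co R\lpop R'$ iff $R(a,b)$ implies $R'(f\,a,g\,b)$ for all
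  $a,b$.
\item $(f,g)\co R\to R'$ iff $R(a,b)$ implies
  $R'(f\,\bang a,g\,\bang b)$ for all $a,b$.
\item $(z,w)\co\bang R$ iff $S(f\,z,g\,w)$ for all $S$ and all
  $(f,g)\co R\to S$.
\item $(z,w)\co R\otimes R'$ iff, for all $S$ and all
  $(f,g)\co R\lpop R'\lpop S$,
  \[
   S(\letexp{a\otimes b}{z}{f\,a\,b},\ \letexp{a\otimes b}{w}{g\,a\,b}).
  \]
\item $(t,t')\co\forall S\ld R_S$ iff $R_S(t\,C,t'\,C')$ for all $S$.
\end{itemize}
An assignment of admissible relations $\vec R$ to the free variables of
a type $\tau$ determines an admissible relation $\tau[\vec R]$. Variables
are interpreted as assigned, and $\lpop,\bang,\otimes,\Prod$ by the
constructions above. Variables that we leave out of the notation are
assigned equality.

As in~\cite{BMP}, the results are proved in LAPL from two schemas, which
we assume from now on.
\begin{description}
\item[Extensionality] Two terms of type $A\lpop B$, or of type
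  $\Prod\gamma\ld\tau$, are equal if they agree on all arguments.
\item[Identity extension]
  $\tau[\eq_{\vec A}]\equiv\eq_{\tau(\vec A)}$ for all types $\tau$ and
  $\vec A$.
\end{description}
By identity extension every $t\co\tau(\vec A)$ satisfies
$(t,t)\co\tau[\eq_{\vec A}]$. We call this fact the \emph{parametricity
of $t$}.

\begin{lem}\label{lem:arrow}
If $S$ is admissible, then $(\bang R\lpop S)\equiv(R\to S)$. If
$f,g\co A\to B$ satisfy $f\,\bang a=g\,\bang a$ for all $a$, then $f=g$.
\end{lem}

\begin{proof}
The definition of $\bang R$ says that $R\to S$ is contained in
$\bang R\lpop S$. It also shows that $R(a,b)$ implies
$(\bang a,\bang b)\co\bang R$, which gives the other inclusion. In the
second claim we therefore have $(f,g)\co\bang\eq_A\lpop\eq_B$. Identity
extension gives $\bang\eq_A\equiv\eq_{\bang A}$, so extensionality
applies.
\end{proof}

\subsection{The action of types on maps}
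A type is \emph{inductively constructed} if it is built from variables
and closed types by the type constructors. An occurrence of a variable
is positive or negative according as it lies to the left of an even or
an odd number of the arrows $\lpop$ enclosing it.

Let $\tau(\xi,\eta)$ be inductively constructed, with $\xi$ only
negative and $\eta$ only positive. Other free variables are allowed and
are held fixed. For intuitionistic variables $f\co A'\lpop A$ and
$g\co B\lpop B'$ define $\tau(f,g)\co\tau(A,B)\lpop\tau(A',B')$ as the
identity if neither $\xi$ nor $\eta$ occurs, and otherwise by
\[
\begin{array}{l@{\qquad}l}
 \tau & \tau(f,g)\\ \hline
 \eta & g\\
 \tau_1(\eta,\xi)\lpop\tau_2(\xi,\eta)
   & \llam k\ld\tau_2(f,g)\circ k\circ\tau_1(g,f)\\
 \tau_1\otimes\tau_2
   & \llam z\ld\letexp{a\otimes b}{z}
       {\tau_1(f,g)\,a\otimes\tau_2(f,g)\,b}\\
 \bang\tau_1
   & \llam z\ld\letexp{\bang a}{z}{\bang(\tau_1(f,g)\,a)}\\
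 \Prod\gamma\ld\tau_1
   & \llam z\ld\Lambda\gamma\ld\tau_1(f,g)(z\,\gamma).
\end{array}
\]

\begin{lem}\label{lem:functor}
\leavevmode
\begin{enumerate}
\item $\tau(\id,\id)=\id$ and
  $\tau(f',g')\circ\tau(f,g)=\tau(f\circ f',g'\circ g)$.
\item If $Q,Q',R,R'$ are admissible, $(f_1,f_2)\co Q'\lpop Q$ and
  $(g_1,g_2)\co R\lpop R'$, then
  $(\tau(f_1,g_1),\tau(f_2,g_2))\co\tau[Q,R]\lpop\tau[Q',R']$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds by the equations of the calculus, by induction on $\tau$.
For each constructor, preservation of identities is its $\eta$-law.
Preservation of composition follows from the $\beta$-law, preceded for
$\otimes$ and $\bang$ by a commuting conversion that moves the inner
let-expression outwards. Part (2) is, by Lemma~\ref{lem:arrow}, the
parametricity of the term $\Lambda A,A',B,B'\ld\lambda f\ld\lambda
g\ld\tau(f,g)$.
\end{proof}

For such $\tau$ the constructions on relations define $\tau[Q,R]$ also
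when $Q$ and $R$ are not admissible. The relations $R\lpop R'$ and
$R\to R'$ are antitone in $R$ and monotone in $R'$, so $\bang$ and
$\otimes$ are monotone, as is $\forall$. Hence $\tau[Q,R]$ is antitone
in $Q$ and monotone in $R$.

\section{Encoding recursive types using parametricity}\label{sec:enc}

Fix an inductively constructed type
$\sigma(\vec\alpha,\vec\beta,\xi,\eta)$ with no other free variables, in
which $\vec\alpha,\xi$ occur only negatively and $\vec\beta,\eta$ only
positively, and where $\vec\alpha$ and $\vec\beta$ have the same length.
Any inductively constructed type takes this form once each variable is
split into its negative and positive occurrences. The recursion is in
$\xi,\eta$, and $\vec\alpha,\vec\beta$ are the parameters.

We write $(-)^*$ for the substitution exchanging $\vec\alpha$ with
$\vec\beta$. It is an involution on types and terms and, like any type
substitution, it preserves provable equations. Put
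\[
 F(A,B)=\sigma(\vec\alpha,\vec\beta,A,B),\qquad
 F^*(A,B)=\sigma(\vec\beta,\vec\alpha,A,B).
\]
Both act on maps as in Lemma~\ref{lem:functor}, and
$F(f,g)^*=F^*(f^*,g^*)$. In the absence of parameters all stars can be
erased.

\subsection{Quantifying over dialgebras}

\begin{defi}
A \emph{dialgebra} $X=(X^-,X^+,x^-,x^+)$ consists of two types and two
maps
\[
 x^-\co X^-\lpop F^*(X^+,X^-),\qquad x^+\co F(X^-,X^+)\lpop X^+.
\]
A \emph{morphism} $u=(u^-,u^+)$ from $X$ to $Z$ consists of maps
$u^-\co Z^-\lpop X^-$ and $u^+\co X^+\lpop Z^+$ with
\begin{equation}\label{eq:mor}
 x^-\circ u^-=F^*(u^+,u^-)\circ z^-,\qquad
 u^+\circ x^+=z^+\circ F(u^-,u^+).
\end{equation}
Morphisms compose by $v\circ u=(u^-\circ v^-,v^+\circ u^+)$. A dialgebra
is \emph{initial} if it has exactly one morphism to each dialgebra, up
to provable equality.
\end{defi}

We need the corresponding notion of relation. Let $\vec R_-$ be
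admissible relations between types $\vec\omega_-$ and $\vec\omega_-'$,
and $\vec R_+$ admissible relations between $\vec\omega_+$ and
$\vec\omega_+'$. Let $X$ and $Z$ be dialgebras with the parameters
$(\vec\alpha,\vec\beta)$ instantiated to $(\vec\omega_-,\vec\omega_+)$
and $(\vec\omega_-',\vec\omega_+')$ respectively. A pair of relations,
$S_-$ between $X^-$ and $Z^-$ and $S_+$ between $X^+$ and $Z^+$, is
\emph{compatible} over $\vec R_-,\vec R_+$ if
\begin{equation}\label{eq:compat}
\begin{split}
 &(x^-,z^-)\co S_-\lpop\sigma[\vec R_+,\vec R_-,S_+,S_-],\\
 &(x^+,z^+)\co\sigma[\vec R_-,\vec R_+,S_-,S_+]\lpop S_+.
\end{split}
\end{equation}
Until Section~\ref{sec:ind} the parameters are left as variables and
$\vec R_-,\vec R_+$ are equalities.

\begin{lem}\label{lem:graph}
If $u$ is a morphism from $X$ to $Z$, then the admissible relations
$S_-=\graph{u^-}\op$ and $S_+=\graph{u^+}$ form a compatible pair.
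\end{lem}

\begin{proof}
We have $(u^-,\id)\co\eq\lpop S_-$ and $(u^+,\id)\co S_+\lpop\eq$. So
Lemma~\ref{lem:functor}(2) and identity extension give
\[
 (F^*(u^+,u^-),\id)\co\eq\lpop F^*[S_+,S_-],\qquad
 (F(u^-,u^+),\id)\co F[S_-,S_+]\lpop\eq.
\]
If $S_-(a,b)$, then $a=u^-b$ and $x^-a=F^*(u^+,u^-)(z^-b)$
by~\eqref{eq:mor}. By the first formula, $F^*[S_+,S_-]$ relates this to
$z^-b$. If $F[S_-,S_+](a,b)$, then $b=F(u^-,u^+)\,a$ by the second
formula, and $u^+(x^+a)=z^+b$ by~\eqref{eq:mor}.
\end{proof}

A dialgebra $X$ may consist of two type variables and two intuitionistic
term variables, and then we can abstract over it. We abbreviate
\begin{align*}
 \Prod X\ld\tau&=\Prod X^-\ld\Prod X^+\ld
   (X^-\lpop F^*(X^+,X^-))\to(F(X^-,X^+)\lpop X^+)\to\tau,\\
 \Lambda X\ld t&=\Lambda X^-\ld\Lambda X^+\ld
   \lambda x^-\ld\lambda x^+\ld t,\\
 t\,Z&=t\,Z^-\,Z^+\,\bang z^-\,\bang z^+ .
\end{align*}
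Then $(\Lambda X\ld t)\,Z=t[Z/X]$. By Lemma~\ref{lem:arrow},
extensionality holds for $\Prod X\ld\tau$, and the relational
interpretation of this type unfolds as follows: $t$ and $t'$ are related
iff
\begin{equation}\label{eq:prodrel}
 (t\,X,t'\,Z)\co\tau[S_-,S_+]
\end{equation}
for all $X,Z$ and all compatible pairs of admissible relations $S_-,S_+$
between them. Here the other free variables keep the relations assigned
to them, and compatibility is over the relations assigned to
$\vec\alpha,\vec\beta$.

\subsection{The initial dialgebra}
Define the types
\[
 P=\Prod X\ld X^+,\qquad
 K(\gamma)=\Prod X\ld(X^-\lpop\gamma),\qquad
 N=\Prod\gamma\ld(K(\gamma)\lpop\gamma).
\]
For each dialgebra $X$ there are a projection and an injection
\[
 p_X=\llam d\ld d\,X\ \co P\lpop X^+,\qquad
 q_X=\llam a\ld\Lambda\gamma\ld\llam c\ld c\,X\,a\ \co X^-\lpop N,
\]
and we write $q=\Lambda X\ld q_X\co K(N)$. Let $W=(N,P,\out,\inn)$, where
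\begin{align*}
 \out&=\llam n\ld n\ F^*(P,N)\ (\Lambda X\ld F^*(p_X,q_X)\circ x^-)
   &&\co N\lpop F^*(P,N),\\
 \inn&=\llam a\ld\Lambda X\ld x^+(F(q_X,p_X)\,a)
   &&\co F(N,P)\lpop P.
\end{align*}
By $\beta$-reduction,
\[
 \out\circ q_X=F^*(p_X,q_X)\circ x^-,\qquad
 p_X\circ\inn=x^+\circ F(q_X,p_X),
\]
so $(q_X,p_X)$ is a morphism from $W$ to $X$. Its uniqueness follows
from two lemmas.

\begin{lem}\label{lem:nat}
If $u$ is a morphism from $X$ to $Z$, then $u^+\circ p_X=p_Z$ and
$q_X\circ u^-=q_Z$.
\end{lem}

\begin{proof}
Use~\eqref{eq:prodrel} with the pair from Lemma~\ref{lem:graph}.
Parametricity of any $d\co P$ gives $(d\,X,d\,Z)\co\graph{u^+}$, and
parametricity of $q$ gives $(q_X,q_Z)\co\graph{u^-}\op\lpop\eq_N$. By
extensionality these are the two equations.
\end{proof}

\begin{lem}\label{lem:joint}
A map $g$ into $P$ is determined by the maps $p_X\circ g$, and a map $f$
out of $N$ is determined by the maps $f\circ q_X$, where $X$ ranges over
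all dialgebras.
\end{lem}

\begin{proof}
The first claim is extensionality. For the second we use the usual
argument for existential types. Given $f\co C\lpop C'$ and $c\co K(C)$,
put $f\cdot c=\Lambda X\ld f\circ(c\,X)$. If $S_-,S_+$ are admissible
and compatible and $S_-(a,b)$, then $c\,X\,a=c\,Z\,b$ by parametricity
of $c$, and so $f(c\,X\,a)=(f\cdot c)\,Z\,b$. By~\eqref{eq:prodrel} this
means $(c,f\cdot c)\co K[\graph f]$. Parametricity of $n\co N$ now gives
\begin{equation}\label{eq:fusion}
 f(n\,C\,c)=n\,C'\,(f\cdot c).
\end{equation}
For any $\gamma$ and $e\co K(\gamma)$, the map
$f=\llam m\co N\ld m\,\gamma\,e$ has $f\cdot q=e$. Thus
\eqref{eq:fusion} with $c=q$ reads $(n\,N\,q)\,\gamma\,e=n\,\gamma\,e$,
and $n\,N\,q=n$ by extensionality. For an arbitrary $f\co N\lpop C'$,
equation~\eqref{eq:fusion} therefore gives $f\,n=n\,C'\,(f\cdot q)$, and
$f\cdot q$ is determined by the maps $f\circ q_X$.
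\end{proof}

\begin{prop}\label{prop:init}
The dialgebra $W$ is initial, and $\inn$ and $\out$ are isomorphisms.
\end{prop}

\begin{proof}
Lemma~\ref{lem:nat} for the morphism $(q_X,p_X)$ gives
$p_X\circ p_W=p_X$ and $q_W\circ q_X=q_X$ for all $X$. So $p_W=\id$ and
$q_W=\id$ by Lemma~\ref{lem:joint}. For any morphism $u$ from $W$ to
$X$, Lemma~\ref{lem:nat} then says $u^+=p_X$ and $u^-=q_X$.

The second claim is Lambek's lemma~\cite{Lam}, whose proof we recall.
The pair $(\out,\inn)$ is a morphism to $W$ from the dialgebra
\[
 \bigl(F^*(P,N),\ F(N,P),\ F^*(\inn,\out),\ F(\out,\inn)\bigr).
\]
Let $(t,s)$ be the morphism in the other direction. By initiality
$t\circ\out=\id$ and $\inn\circ s=\id$. The equations~\eqref{eq:mor} for
$(t,s)$ then give
\[
 \out\circ t=F^*(\inn\circ s,t\circ\out)=\id,\qquad
 s\circ\inn=F(t\circ\out,\inn\circ s)=\id.\qedhere
\]
\end{proof}

\subsection{Solving the recursive equation}
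It remains to identify $N^*$ with $P$. This is the only place where $Y$
is used. Let $H=\Prod\vec\alpha,\vec\beta\ld(N^*\lpop P)$ and define the
closed term
\[
 k=Y\,H\,\bang\bigl(\lambda l\co H\ld\Lambda\vec\alpha,\vec\beta\ld
 \inn\circ F(l\,\vec\beta\,\vec\alpha,\ l\,\vec\alpha\,\vec\beta)
 \circ\out^*\bigr).
\]
This is well typed since $\out^*\co N^*\lpop F(P^*,N^*)$. Put
$h=k\,\vec\alpha\,\vec\beta\co N^*\lpop P$, so that
$h^*=k\,\vec\beta\,\vec\alpha\co N\lpop P^*$. The fixed point equation
and its image under $(-)^*$ are
\begin{equation}\label{eq:h}
 h=\inn\circ F(h^*,h)\circ\out^*,\qquad
 h^*=\inn^*\circ F^*(h,h^*)\circ\out.
\end{equation}

\begin{lem}\label{lem:iso}
The map $h$ is an isomorphism.
\end{lem}

\begin{proof}
The equations~\eqref{eq:h} say exactly that $(h^*,h)$ is a morphism to
$W$ from
\[
 V=\bigl(P^*,\ N^*,\ (\inn^*)^{-1},\ (\out^*)^{-1}\bigr).
\]
As $W$ is initial, $(h^*,h)\circ(q_V,p_V)$ is the identity, that is,
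\[
 h\circ p_V=\id_P,\qquad q_V\circ h^*=\id_N.
\]
Applying $(-)^*$ to the second equation gives $(q_V)^*\circ h=\id_{N^*}$.
So $h$ has both a right and a left inverse.
\end{proof}

\begin{thm}\label{thm:main}
Assume identity extension and extensionality. There are an inductively
constructed type $\rho(\vec\alpha,\vec\beta)$, with $\vec\alpha$ only
negative and $\vec\beta$ only positive, and an isomorphism
\[
 i\co\sigma\bigl(\vec\alpha,\vec\beta,\rho(\vec\beta,\vec\alpha),
   \rho(\vec\alpha,\vec\beta)\bigr)\lpop\rho(\vec\alpha,\vec\beta)
\]
such that $D=(\rho^*,\rho,(i^*)^{-1},i)$ is an initial dialgebra. The
map $i$, its inverse and the morphisms out of $D$ are given by terms of
$\pilly$.
\end{thm}

\begin{proof}
Take $\rho=P$. In $P$ the type $F(X^-,X^+)$ stands in positive position
and $F^*(X^+,X^-)$ in negative position, which gives the stated
variances. Let
\[
 i=\inn\circ F(h^*,\id)\co F(P^*,P)\lpop P,
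\]
an isomorphism by Proposition~\ref{prop:init} and Lemma~\ref{lem:iso}.
The pair $(h^*,\id)$ is a morphism from $D$ to $W$. Indeed, the second
equation of~\eqref{eq:mor} is the definition of $i$, and the first holds
because, by~\eqref{eq:h},
\[
 i^*\circ F^*(\id,h^*)\circ\out=\inn^*\circ F^*(h,h^*)\circ\out=h^*.
\]
Both components are invertible, and by Lemma~\ref{lem:functor}(1) their
inverses again form a morphism. So $D$ is isomorphic to $W$ and is
initial. Its morphism to $X$ is $(h^*\circ q_X,p_X)$, and all inverses
above were exhibited as terms.
\end{proof}

In the notation of~\cite{BMP}, $\rho$ plays the role of
$\mathrm{rec}\,\alpha\ld\sigma(\vec\alpha,\vec\beta,\alpha,\alpha)$.
Being inductively constructed with the stated variances, it can appear
in further equations, so nested recursive types are covered.

\subsection{Induction and coinduction}\label{sec:ind}
The reasoning principle holds for any $\rho$ and $i$ with the properties
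in Theorem~\ref{thm:main}, and so also for the type constructed
in~\cite{BMP}. We write $D(\vec\omega_-,\vec\omega_+)$ for the instance
of $D$ at given parameters.

\begin{thm}\label{thm:ind}
Assume identity extension and extensionality, and let $\rho,i,D$ be as
in Theorem~\ref{thm:main}. Let $\vec R_\pm$ be admissible relations
between $\vec\omega_\pm$ and $\vec\omega_\pm'$. Let $S_+$ be an
admissible relation between $\rho(\vec\omega_-,\vec\omega_+)$ and
$\rho(\vec\omega_-',\vec\omega_+')$, and $S_-$ an arbitrary relation
between $\rho(\vec\omega_+,\vec\omega_-)$ and
$\rho(\vec\omega_+',\vec\omega_-')$. If the appropriate instances of $i$
satisfy
\[
 (i^{-1},i^{-1})\co S_-\lpop\sigma[\vec R_+,\vec R_-,S_+,S_-],\qquad
 (i,i)\co\sigma[\vec R_-,\vec R_+,S_-,S_+]\lpop S_+,
\]
then
\[
 S_-\subseteq\rho[\vec R_+,\vec R_-]\qquad\text{and}\qquad
 \rho[\vec R_-,\vec R_+]\subseteq S_+.
\]
Without parameters the conclusion is $S_-\subseteq\eq_\rho\subseteq S_+$.
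\end{thm}

\begin{proof}
The hypothesis says that $S_-,S_+$ is a compatible pair over
$\vec R_-,\vec R_+$ between $D(\vec\omega_-,\vec\omega_+)$ and
$D(\vec\omega_-',\vec\omega_+')$.

Suppose first that $S_-$ is admissible. Let $m$ be the morphism from $D$
to $W$, and consider the closed terms
\begin{align*}
 \Lambda\vec\alpha,\vec\beta\ld\Lambda X\ld m^-\circ q_X
  &\ \co\Prod\vec\alpha,\vec\beta\ld\Prod X\ld(X^-\lpop\rho^*),\\
 \Lambda\vec\alpha,\vec\beta\ld\Lambda X\ld p_X\circ m^+
  &\ \co\Prod\vec\alpha,\vec\beta\ld\Prod X\ld(\rho\lpop X^+).
\end{align*}
Their values at $X=D$ form an endomorphism of $D$, so they are
identities, and remain so when the parameters are instantiated.
Parametricity of the two terms, used at $\vec R_-,\vec R_+$ and then at
$S_-,S_+$ as in~\eqref{eq:prodrel}, therefore gives
\[
 (\id,\id)\co S_-\lpop\rho[\vec R_+,\vec R_-],\qquad
 (\id,\id)\co\rho[\vec R_-,\vec R_+]\lpop S_+ .
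\]
These are the required inclusions.

For general $S_-$, let $\overline S(a,b)$ say that $S(a,b)$ holds for
every admissible $S\supseteq S_-$. This relation contains $S_-$ and is
admissible by the rules for hypotheses and universal quantification. It
suffices to show that the pair $\overline S,S_+$ is compatible. The
second condition of~\eqref{eq:compat} is inherited from $S_-,S_+$, since
$\sigma$ is antitone in $\xi$. For the first, the relation
\[
 (a,b)\ld\sigma[\vec R_+,\vec R_-,S_+,\overline S](i^{-1}a,i^{-1}b)
\]
is admissible, and it contains $S_-$ since $\sigma$ is monotone in
$\eta$. Hence it contains $\overline S$.

The last sentence of the theorem follows by identity extension.
\end{proof}

\subsection{Inductive and coinductive types}
Finally we recover the results from which the earlier proof starts.

\begin{cor}[Algebraic compactness]
Let $\sigma(\eta)$ be inductively constructed, with $\eta$ only positive
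and no other free variables. Then $i\co\sigma(\rho)\lpop\rho$ is an
initial algebra and $i^{-1}$ is a final coalgebra. An admissible $S$
with $(i,i)\co\sigma[S]\lpop S$ contains $\eq_\rho$, and any $S$ with
$(i^{-1},i^{-1})\co S\lpop\sigma[S]$ is contained in $\eq_\rho$.
\end{cor}

\begin{proof}
Here a dialgebra is a coalgebra together with an unrelated algebra, and
the two equations~\eqref{eq:mor} are independent. Apply
Theorem~\ref{thm:main} to a given algebra paired with $i^{-1}$, and to a
given coalgebra paired with $i$. For the last two claims use
Theorem~\ref{thm:ind} with $S_-$ empty and with $S_+$ total,
respectively.
\end{proof}

\section{Conclusion}

We have proved the results on recursive types of
\cite[Sections~2.11--2.13]{BMP} from the same hypotheses, including
parameters and coinduction for relations that are not admissible. The
proof keeps the roles of the assumptions apart. Parametricity and
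extensionality give the initial dialgebra $(N,P)$ without any recursion.
The combinator $Y$ is needed only to supply some solution
of~\eqref{eq:h}, and initiality forces that solution to be invertible.

\end{document}
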